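\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vs}{{\varsigma}}
\newcommand{\vt}{{\vartheta}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Almost sure approximations for signatures]{A short proof of almost sure approximations for signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15; Secondary: 60L20, 37A50}
\keywords{signatures, strong approximations, mixing, Kantorovich duality, variational norms}

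\begin{abstract}\noindent
We give a short proof of Kifer's strong invariance principle, in variational norms, for the iterated sums
$N^{-\nu/2}\sum_{0\leq k_1<\dots<k_\nu<[Nt]}\xi(k_1)\otimes\cdots\otimes\xi(k_\nu)$
of a weakly dependent stationary sequence. The proof consists of a covariance estimate for four factors, one Lindeberg replacement and one dyadic chaining argument which serves all orders $\nu$. It needs the original assumption only with $M=1$ in place of a large $M$, and it gives every $\nu$ with an exponent independent of $\nu$ and of the dimension. Iterated integrals are treated as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\xi$ be a centered stationary process in $\bbR^d$. Its signature is the collection of its iterated sums $\Sigma^{(\nu)}$, $\nu\geq1$, or of its iterated integrals when the time is continuous. Friz and Kifer \cite{FK} proved, for bounded processes under $\phi$-mixing conditions, that the normalized signature is almost surely (a.s.) within $O(N^{-\ve})$ of a Brownian signature with a drift correction. Kifer \cite{Ki}, building on \cite{Ki23}, obtained this under general moment and mixing conditions. They involve a large parameter $M$, which limits the admissible orders $\nu$. Our purpose is to simplify the proof of this result, Theorem 2.1 of \cite{Ki}.

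The proofs in \cite{FK} and \cite{Ki} follow a common plan. Maximal inequalities of high order are established for sums and double sums. The Brownian motion is constructed from blocks with gaps, characteristic function estimates and the Berkes--Philipp theorem \cite{BP}. The orders $1$ and $2$ are then treated in the supremum norm, and next in the variational norm by Kolmogorov type theorems. A separate extension argument reaches $\nu\geq3$.

Most of this can be avoided, for three reasons. First, the unnormalized error on $[0,N]$ increases with $N$. So it suffices to consider $N=2^n$, where any polynomially small bound is summable, and fourth moments of sums are all we need. Secondly, the required coupling exists as soon as a single weighted Kantorovich distance between two sequences is finite. This is checked by Taylor's formula, and no maximal inequality is involved. Thirdly, the errors of all orders can be packed into one subadditive scalar function of a time interval, whose variation is controlled by its values on dyadic intervals.

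The individual devices are known. The martingale approximation is Gordin's \cite{Go}, and splitting a moment at its largest gap is standard (see \cite{DL}). The closest precedent for our coupling is \cite{CDM}, where strong approximations of vector martingales are derived from conditional Kantorovich distance estimates. Duality on a path space is used for the weak invariance principle in \cite{Fl}. The comparison of Riemann sums at order $2$ comes from \cite{FK} and \cite{Ki}. Dyadic bounds for variations are familiar from \cite{LQ}, and our induction in $\nu$ is a moment version of Lyons' extension theorem \cite{Lyo}, close to its Besov version in \cite{FS}. None of these results is assumed below. Apart from textbook facts on weak convergence and It\^o integrals, we use only the two general theorems stated in Section \ref{subsec3.3}.

Section \ref{sec2} contains the statements. Moment estimates and the coupling are in Section \ref{sec3}, and Section \ref{sec4} finishes the proof of the main theorem. Section \ref{sec5} adds the continuous time versions. The law of iterated logarithm and the a.s.\ central limit theorem, which are deduced in \cite{Ki} from these approximations, are not revisited.

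\section{Preliminaries and main results}\label{sec2}
\subsection{Discrete time case}\label{subsec2.1}

Let $\xi(n)$, $n\in\mathbb Z$, be a centered stationary sequence in $\bbR^d$ on $(\Omega,\cF,P)$. Let $\cF_{m,n}\subset\cF$, $-\infty\leq m\leq n\leq\infty$, be $\sigma$-algebras which increase with the interval $[m,n]$. We write $\|\cdot\|_a$ for the $L^a$ norm and give tensors the Euclidean norm, so that $|x\otimes y|=|x||y|$. The mixing and approximation coefficients are
\begin{gather*}
\varpi_{b,a}(l)=\sup_{k\geq0}\,\sup\big\{\|E(g|\cF_{-\infty,k})-Eg\|_a:\ g\mbox{ is $\cF_{k+l,\infty}$-measurable},\ \|g\|_b\leq1\big\},\\
\beta(a,l)=\sup_{k\geq0}\|\xi(k)-E(\xi(k)|\cF_{k-l,k+l})\|_a .
\end{gather*}
Our assumption is that for some $1\leq L\leq\infty$ and $K=\max(2L,4)$,
\begin{equation}\label{hyp}
\|\xi(0)\|_K<\infty\quad\mbox{and}\quad\sum_{l\geq1}l\,\theta(l)<\infty,\quad\mbox{where }\theta(l)=\beta(K,l)+\varpi_{L,4}(l).
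\end{equation}
As in \cite{Ki}, the space is supposed to carry a random variable which is uniform on $[0,1]$ and independent of $\xi$. This can be arranged by passing to $\Omega\times[0,1]$.

For real $0\leq s\leq t$ put
\[
\Sigma^{(\nu)}(s,t)=\sum_{[s]\leq k_1<\dots<k_\nu<[t]}\xi(k_1)\otimes\cdots\otimes\xi(k_\nu),\qquad
\bbS_N^{(\nu)}(s,t)=N^{-\nu/2}\Sigma^{(\nu)}(Ns,Nt).
\]
We will see that the matrices
\begin{equation}\label{matr}
\vs=\lim_{n\to\infty}\frac1nE\big(\Sigma^{(1)}(0,n)^{\otimes2}\big),\qquad\Gamma=\sum_{l\geq1}E\big(\xi(0)\otimes\xi(l)\big)
\end{equation}
are well defined. Given a Brownian motion $\cW$ with the (possibly degenerate) covariance matrix $\vs$, set $W_N(t)=N^{-1/2}\cW(Nt)$, $\bbW_N^{(0)}=1$, $\bbW_N^{(1)}(s,t)=W_N(t)-W_N(s)$ and, with It\^o integrals,
\begin{equation}\label{rec}
\bbW_N^{(\nu)}(s,t)=\int_s^t\bbW_N^{(\nu-1)}(s,v)\otimes dW_N(v)+\int_s^t\bbW_N^{(\nu-2)}(s,v)\otimes\Gamma\,dv,\quad\nu\geq2.
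\end{equation}
If $V$ is a function of two times and $I=[s,t]$, we abbreviate $V(s,t)$ to $V(I)$. For $r>0$ and an interval $J$ let
\[
\|V\|_{r,J}=\sup\Big(\sum_i|V(I_i)|^r\Big)^{1/r},
\]
the supremum being over finite partitions of $J$ into intervals $I_i$.

\begin{theorem}\label{thm1}
Under (\ref{hyp}) there is a Brownian motion $\cW$ with the covariance matrix $\vs$ such that for all $p\in(2,3)$, $T>0$ and $\nu\geq1$,
\begin{equation}\label{main}
\|\bbS_N^{(\nu)}-\bbW_N^{(\nu)}\|_{p/\nu,[0,T]}=O(N^{-\ve})\quad\mbox{a.s.},\qquad\ve=\frac{p-2}{4000}.
\end{equation}
\end{theorem}

Theorem 2.1 of \cite{Ki} assumes, for a large $M$ and $K'=\max(2L,4M)$, that $\xi(0)\in L^{K'}$ and
\[
\sum_{l\geq1}l\Big(\sqrt{\sup\nolimits_{m\geq l}\beta(K',m)}+\varpi_{L,4M}(l)\Big)<\infty .
\]
For any $M\geq1$ this implies (\ref{hyp}), by monotonicity of $L^a$ norms. The conclusion there is (\ref{main}) for $\nu\leq\nu(M)$, with exponents $\ve_\nu$ of order $(\nu!)^{-2}q^\nu$, $q=\frac{p^2}{12}(\frac p2-1)$. These tend to zero, so Theorem \ref{thm1} contains that theorem together with its assertions on $\ve_\nu$ and $\nu(M)$. We have not tried to optimize $\ve$.

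\subsection{Straightforward continuous time setup}\label{subsec2.2}

Now let $\xi(t)$ be a measurable centered stationary process. Let the $\sigma$-algebras have real indices, and let $k$ be real in the definitions of $\varpi$ and $\beta$. Put
\begin{equation}\label{int}
\Sigma^{(\nu)}(s,t)=\int_{s\leq u_1\leq\dots\leq u_\nu\leq t}\xi(u_1)\otimes\cdots\otimes\xi(u_\nu)\,du_1\cdots du_\nu,
\end{equation}
$\eta(n)=\Sigma^{(1)}(n,n+1)$ and $\zeta(n)=\Sigma^{(2)}(n,n+1)$. The matrices of \cite{Ki} can be written as
\begin{equation}\label{matr2}
\vs=\lim_{n\to\infty}\frac1nE\Big(\sum_{0\leq k<n}\eta(k)\Big)^{\otimes2},\qquad
\Gamma=\sum_{l\geq1}E\big(\eta(0)\otimes\eta(l)\big)+E\zeta(0).
\end{equation}

\begin{theorem}\label{thm2}
With these definitions Theorem \ref{thm1} remains true.
\end{theorem}

\subsection{Continuous time suspension setup}\label{subsec2.3}

Return to $\sigma$-algebras with integer indices. Let $\vt$ be an invertible $P$-preserving map and $\tau$ a roof function with $\hat L^{-1}\leq\tau\leq\hat L$. Let $\xi(t,\omega)$ be a measurable process on $\Omega$ such that $\xi(t+\tau(\omega),\omega)=\xi(t,\vt\omega)$. Define $\Sigma^{(\nu)}(s,t)$ as the integral (\ref{int}) over $[\bar\tau s,\bar\tau t]$, where $\bar\tau=E\tau$. Let $\eta(0)$ and $\zeta(0)$ be the integrals (\ref{int}) of orders $1$ and $2$ over $[0,\tau]$. Put $\eta(n)=\eta(0)\circ\vt^n$, $\zeta(n)=\zeta(0)\circ\vt^n$, and define $\vs,\Gamma$ by (\ref{matr2}).

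\begin{theorem}\label{thm3}
Suppose that $E\eta(0)=0$, that $\int_0^\tau|\xi(s)|ds\in L^K$, that the sequences $\eta(n)$ and $\tau\circ\vt^n-\bar\tau$ satisfy (\ref{hyp}), and that
\begin{equation}\label{zeta}
\sum_{l\geq1}\beta_\zeta(l)<\infty,\quad\mbox{where }\beta_\zeta(l)=\sup_{n\geq0}\|\zeta(n)-E(\zeta(n)|\cF_{n-l,n+l})\|_2 .
\end{equation}
Then the conclusion of Theorem \ref{thm1} holds.
\end{theorem}

\begin{remark}
Theorem 2.3 of \cite{Ki} is stated without (\ref{zeta}), but some condition on $\zeta$ is necessary. Take $\Omega=\{-1,1\}$ with the uniform measure, $\vt=\mathrm{id}$, $\tau=1$, trivial $\cF_{m,n}$ and $\xi(t,\omega)=2\pi(-\sin2\pi t,\,\omega\cos2\pi t)$. Then $\eta$, $\theta$, $\vs$ and $\Gamma$ all vanish, so $\bbW_N^{(2)}=0$. However, the $(1,2)$ entry of $\bbS_N^{(2)}(0,1)$ equals $\pi\omega$ for every integer $N\geq1$.
\end{remark}

\section{Auxiliary estimates}\label{sec3}

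Throughout, constants $C$ may depend on $d$, $p$, $\nu$ and the quantities in the assumptions, but not on time parameters. In this section times are nonnegative integers, $E_m=E(\cdot|\cF_{-\infty,m})$, $S=\Sigma^{(1)}$ and $\theta(0)=1$.

\subsection{General estimates}\label{subsec3.1}

If $l\geq1$, $u$ is $\cF_{-\infty,n}$-measurable and $v$ is $\cF_{n+l,\infty}$-measurable, then
\begin{equation}\label{mix}
|\Cov(u,v)|=|E\,u(E_nv-Ev)|\leq\theta(l)\|u\|_{4/3}\|v\|_L .
\end{equation}
In the proof of Theorem \ref{thm1}, weak dependence enters only through the next lemma.

\begin{lemma}\label{lem1}
Let $g$ be either an $\cF_{-\infty,m}$-measurable variable with $|g|\leq1$, or a product $\xi_{i'}(a)\xi_{j'}(b)$ with $a,b\leq m$. Then for all coordinates $i,j$,
\begin{gather}
\sum_{0\leq k<m}\|\xi(k)-E_m\xi(k)\|_4+\sum_{k\geq m}\|E_m\xi(k)\|_4\leq C,\label{c1}\\
\sum_{n\geq0}(n+1)|E(\xi(0)\otimes\xi(n))|\leq C,\label{c2}\\
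\sum_{c,e:\ m\leq c\leq e}|\Cov(g,\xi_i(c)\xi_j(e))|\leq C.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
The vector $\xi^l(k)=E(\xi(k)|\cF_{k-l,k+l})$ is centered, is bounded in $L^K$ and, for $l\geq1$, lies within $\theta(l)$ of $\xi(k)$ in $L^K$. We bound each summand by $C\theta(l)$ for a suitable $l$. When $l=0$ this is just H\"older's inequality.

In the first sum of (\ref{c1}) take $l=m-k$, so that $E_m\xi^l(k)=\xi^l(k)$. In the second take $l=[(k-m)/2]$, so that $\|E_m\xi^l(k)\|_4\leq C\varpi_{L,4}(l)$. In (\ref{c2}) take $l=[n/3]$ and apply (\ref{mix}) to the coordinates of $\xi^l(0)$ and $\xi^l(n)$.

In (\ref{c3}) take $l=[(e-m)/6]$ and replace every factor $\xi$ by $\xi^l$, including those of $g$ if it is a product. This changes the covariance by at most $C\theta(l)$ and turns $g$ into an $\cF_{-\infty,m+l}$-measurable $g'$ with $\|g'\|_2\leq C$. If $c-m\geq3l$, apply (\ref{mix}) with $u=g'$ and $v=\xi^l_i(c)\xi_j^l(e)$, recalling that $K\geq2L$. Otherwise $e-c\geq3l$, and we apply it with $u=(g'-Eg')\xi_i^l(c)$ and the centered variable $v=\xi_j^l(e)$. Thus the sum in (\ref{c3}) is at most $C\sum_{n\geq0}(n+1)\theta([n/6])$. All the resulting series converge by (\ref{hyp}).
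\end{proof}

\subsection{The matrices $\vs$, $\Gamma$ and moment estimates}\label{subsec3.2}

By (\ref{c2}) and stationarity the matrices (\ref{matr}) exist, $\vs=E\xi(0)^{\otimes2}+\Gamma+\Gamma^{\top}$, and
\begin{equation}\label{mean}
|E\Sigma^{(2)}(m,n)-(n-m)\Gamma|+|ES(m,n)^{\otimes2}-(n-m)\vs|\leq C.
\end{equation}

\begin{lemma}\label{lem2}
Let $X=\Sigma$. For integers $m\leq n$,
\begin{equation}\label{A}
\|X^{(k)}(m,n)\|_{4/k}\leq C(n-m)^{k/2},\qquad k=1,2.
\end{equation}
For $h\geq1$ and integers $t_0\leq\dots\leq t_r$ with $t_i-t_{i-1}\leq h$,
\begin{equation}\label{B}
\Big\|\sum_{i=1}^rX^{(2)}(t_{i-1},t_i)-(t_r-t_0)\Gamma\Big\|_2\leq C(h\sqrt r+r).
\end{equation}
\end{lemma}

\begin{proof}
Both $E|S(m,n)|^4$ and $E|\Sigma^{(2)}(m,n)|^2$ are at most $C\sum|E(gg')|$, where $g=\xi_{i'}(a)\xi_{j'}(b)$, $g'=\xi_i(c)\xi_j(e)$, and the sum is over all coordinates and $m\leq a\leq b\leq c\leq e<n$. Write $E(gg')=\Cov(g,g')+Eg\,Eg'$. By (\ref{c3}) and (\ref{c2}) each of the two parts contributes at most $C(n-m)^2$. This gives (\ref{A}).

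Fix one entry and let $V_i$ be this entry of $\Sigma^{(2)}(t_{i-1},t_i)$. Then $\Var V_i\leq Ch^2$ by (\ref{A}). Also $V_i$ is a sum of at most $h^2$ products to which (\ref{c3}) applies with $m=t_i$, so $|\Cov(V_i,\sum_{j>i}V_j)|\leq Ch^2$. Hence $\Var\sum_iV_i\leq Crh^2$, and (\ref{B}) follows from (\ref{mean}).
\end{proof}

\subsection{Strong approximations}\label{subsec3.3}

We recall two general facts.

\emph{Kantorovich--Rubinstein theorem} (\cite{Du}, Theorem 11.8.2). For integrable random vectors $x,y$ in a finite dimensional normed space, the infimum of $E\|x-y\|$ over all couplings equals the supremum of $|Ef(x)-Ef(y)|$ over $1$-Lipschitz functions $f$.

\emph{Transfer theorem} (\cite{Ka}, Theorem 6.10). Let $(x,y)$ be a pair of random elements of Polish spaces. If $x'$ has the law of $x$, and $U$ is uniform on $[0,1]$ and independent of $x'$, then there is a measurable function $y'$ of $(x',U)$ such that $(x',y')$ has the law of $(x,y)$.

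\begin{proposition}\label{prop1}
There is a Brownian motion $\cW$ with the covariance matrix $\vs$ such that, with $X=\Sigma$,
\begin{equation}\label{D}
E|X^{(1)}(0,n)-\cW(n)|\leq Cn^{10/21}\quad\mbox{for all integers }n\geq0.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{c1}), $H(n)=\sum_{k\geq0}E_n\xi(k)$ is a martingale and $\|H(n)-S(0,n)\|_4\leq C$. For $b\geq1$ its increment $z=H(m+b)-H(m)$ satisfies
\begin{equation}\label{mart}
E_mz=0,\qquad E|E_m(z^{\otimes2})-b\vs|\leq Cb^{1/2},\qquad E|z|^3\leq Cb^{3/2}.
\end{equation}
Indeed, let $y=S(m,m+b)$. Then (\ref{A}) gives the last bound and also $E|z^{\otimes2}-y^{\otimes2}|\leq Cb^{1/2}$. Next, $E|E_m(y_iy_j)-E(y_iy_j)|\leq C$ by (\ref{c3}), applied with $g$ equal to the sign of this difference. Together with (\ref{mean}) this yields the middle bound.

Divide $[0,\infty)$ into consecutive blocks $[n_{j-1},n_j]$ of length $j^{20}$, $j\geq1$. For a process $V$ let $\Delta V=(\Delta_jV)$ be the sequence of its increments over the blocks. Let $B$ be an auxiliary Brownian motion with the covariance matrix $\vs$, independent of $\cF$. Fix $J$, keep only the first $J$ blocks, and let $f$ be $1$-Lipschitz on $(\bbR^d)^J$ for the norm $\sum_{j\leq J}j^{-10}|x_j|$. We claim that
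\begin{equation}\label{lip}
|Ef(\Delta S)-Ef(\Delta B)|\leq C\quad\mbox{with $C$ independent of $J$ and $f$.}
\end{equation}

Put $F(x)=Ef\big((x_j+j^8G_j)_{j\leq J}\big)$, where the $G_j$ are independent standard Gaussian vectors. Then $|F-f|\leq C\sum j^{-2}$. Moreover, $E|f(\Delta S)-f(\Delta H)|\leq C\sum j^{-10}$. So it suffices to compare $EF(\Delta H)$ with $EF(\Delta B)$. Placing one derivative on $f$ and the others on the Gaussian density, we see that the derivatives of $F$ of order $k=1,2,3$ in $x_j$ are bounded by $Cj^{-10}j^{-8(k-1)}$.

Cut the $j$-th block into $j^{12}$ pieces of length $b=j^8$. Going from right to left, replace the increment of $H$ on each piece by that of $B$. Consider the replacement on a piece $[m,m+b]$ of the $j$-th block. After the later increments of $B$ are integrated out, it changes the expectation of $F$ by $E\varphi(z')-E\varphi(z)$. Here $z$ is as in (\ref{mart}), $z'=B(m+b)-B(m)$, and $\varphi$ is an $\cF_{-\infty,m}$-measurable random function on $\bbR^d$ with the above bounds on its derivatives. By Taylor's formula at $0$ and (\ref{mart}),
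\[
|E\varphi(z')-E\varphi(z)|\leq Cj^{-10}\big(b^{-1}b^{1/2}+b^{-2}b^{3/2}\big)\leq Cj^{-14}.
\]
The total over all pieces is at most $C\sum j^{-2}$, which proves (\ref{lip}).

By the Kantorovich--Rubinstein theorem, for each $J$ there is a coupling $(x_j,y_j)_{j\leq J}$ of the first $J$ terms of $\Delta S$ and $\Delta B$ with $E\sum_jj^{-10}|x_j-y_j|\leq C$. Continue these sequences by zeros. Their laws on $(\bbR^d\times\bbR^d)^{\mathbb N}$ are tight, because each coordinate is. Any weak limit point couples the whole sequences $\Delta S$ and $\Delta B$, and it obeys the same bound by lower semicontinuity. Split our uniform variable into two independent ones and use the transfer theorem twice: first to realize $y$ jointly with $x=\Delta S$, and then to realize a Brownian motion $\cW$ with $\Delta\cW=y$. We obtain
\[
\sum_{j\geq1}j^{-10}E|\Delta_jS-\Delta_j\cW|\leq C.
\]
Hence $E|S(0,n_J)-\cW(n_J)|\leq CJ^{10}$. If $n_J\leq n<n_{J+1}$ with $J\geq1$, then the increments over $[n_J,n]$ add at most $C(J+1)^{10}$, by (\ref{A}). Since $n\geq J^{21}/21$, (\ref{D}) follows.
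\end{proof}

\section{Variational norm estimates for multiple iterated sums}\label{sec4}
\subsection{Chen relations and dyadic intervals}\label{subsec4.1}

Fix $p\in(2,3)$ and $\nu\geq1$. A family $X=(X^{(k)})_{k\geq0}$ with $X^{(0)}=1$ is called multiplicative if it satisfies the Chen relations
\begin{equation}\label{chen}
X^{(k)}(s,t)=\sum_{i=0}^kX^{(i)}(s,v)\otimes X^{(k-i)}(v,t),\qquad s\leq v\leq t.
\end{equation}
Sorting the indices according to their position relative to $v$ shows that $\Sigma$ is multiplicative. All our families are right continuous, so their variations are measurable.

Put $Y^{(k)}=\bbW_1^{(k)}$. In the tensor algebra truncated at any order, (\ref{rec}) reads
\[
d_tY(s,t)=Y(s,t)\otimes(d\cW(t)+\Gamma dt),\qquad Y(s,s)=1.
\]
This equation determines its solution order by order, and $Y(0,s)^{-1}\otimes Y(0,t)$ solves it. We use this version of $Y(s,t)$, which is continuous and multiplicative. Induction in $k$, with a change of time and the moment inequalities for It\^o integrals, gives
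\begin{equation}\label{scal}
\bbW_N^{(k)}(s,t)=N^{-k/2}Y^{(k)}(Ns,Nt),\qquad\|Y^{(k)}(I)\|_q\leq C_{k,q}|I|^{k/2}\quad(0<q<\infty).
\end{equation}

Suppose that nonnegative functions $Z_k$, with $Z_0=1$, satisfy
\begin{equation}\label{sub}
Z_k(s,t)\leq\sum_{i=0}^kZ_i(s,v)Z_{k-i}(v,t),\qquad s\leq v\leq t.
\end{equation}
Since $\sum_{i=0}^kx^iy^{k-i}\leq(x+y)^k$ for $x,y\geq0$, the function $u=\max_{1\leq k\leq\nu}Z_k^{1/k}$ is then subadditive, that is, $u(s,t)\leq u(s,v)+u(v,t)$.

In the next lemma $N\geq1$ and $h\leq N$ are integer powers of $2$, and $\cD_h$ is the partition of $[0,N]$ into intervals of length $h$.

\begin{lemma}\label{lem3}
Let $u\geq0$ be subadditive and $[u]_h=(\sum_{I\in\cD_h}u(I)^p)^{1/p}$. Then
\[
\|u\|_{p,[0,N]}\leq2\sum_{1\leq h\leq N}[u]_h+2\Big(\sum_{I\in\cD_1}\|u\|_{p,I}^p\Big)^{1/p}.
\]
If $u$ is continuous, then also $\|u\|_{p,[0,N]}\leq2\sum_{0<h\leq N}[u]_h$.
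\end{lemma}

\begin{proof}
An interval with dyadic rational endpoints is the union of its maximal dyadic subintervals, and at most two of these have any given length. Consequently, any subinterval of $[0,N]$ splits into at most two members of each $\cD_h$, $h\geq1$, and at most two end pieces, each lying in a member of $\cD_1$. Split every interval of a partition in this way. The pieces do not overlap, so subadditivity and Minkowski's inequality in $\ell^p$ give the first bound. For a continuous $u$ it is enough to consider dyadic rational partition points. Using all $h$, we then need no end pieces.
\end{proof}

Both $X=\Sigma$ and $X=Y$ satisfy the local bound
\begin{equation}\label{Cloc}
\sup_{n=0,1,\dots}E\|X^{(k)}\|_{p/k,[n,n+1]}^{p/k}<\infty\quad\mbox{for every }k\geq1.
\end{equation}
For $\Sigma$ the variation is $|\xi(n)|$ if $k=1$ and $0$ if $k\geq2$. For $Y$ we may take $n=0$ and apply the second bound of Lemma \ref{lem3} to $u=\max_{1\leq i\leq k}|Y^{(i)}|^{1/i}$. By (\ref{scal}), $\|[u]_h\|_p\leq Ch^{1/2-1/p}$, which is summable over $h=1,\frac12,\frac14,\dots$. Note that $Y$ also satisfies (\ref{A}) and (\ref{B}). This follows from (\ref{scal}), since the variables $Y^{(2)}(I)-|I|\Gamma$ are centered and are independent for nonoverlapping $I$.

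\begin{proposition}\label{prop2}
Let $X$ be a right continuous multiplicative family satisfying (\ref{A}), (\ref{B}), (\ref{D}) and (\ref{Cloc}). Then, as $N\to\infty$ through real values,
\[
\|X^{(\nu)}-Y^{(\nu)}\|_{p/\nu,[0,N]}=O(N^{\nu/2-\ve})\quad\mbox{a.s.}
\]
\end{proposition}

Theorem \ref{thm1} is the case $X=\Sigma$, because by (\ref{scal}) the left hand side of (\ref{main}) equals $N^{-\nu/2}\|\Sigma^{(\nu)}-Y^{(\nu)}\|_{p/\nu,[0,NT]}$. It remains to prove the proposition. We write $D^{(k)}=X^{(k)}-Y^{(k)}$.

\subsection{The first two orders on a fixed interval}\label{subsec4.2}

Put $\delta=1/378$. We show that for integers $0\leq m\leq n\leq N$, $N\geq1$,
\begin{equation}\label{L1}
E|D^{(k)}(m,n)|\leq CN^{k/2-\delta},\qquad k=1,2.
\end{equation}
Since $\frac{10}{21}=\frac12-9\delta$, the bounds (\ref{D}), (\ref{A}) and $\|\cdot\|_2\leq\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ give $\|D^{(1)}(m,n)\|_2\leq CN^{1/2-3\delta}$. This covers $k=1$. Let $r=\lceil N^{2\delta}\rceil$ and choose integers $m=t_0\leq\dots\leq t_r=n$ with gaps at most $2N/r$. By (\ref{chen}),
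\[
X^{(2)}(m,n)=\sum_{i=1}^rX^{(2)}(t_{i-1},t_i)+\sum_{i=1}^rX^{(1)}(m,t_{i-1})\otimes X^{(1)}(t_{i-1},t_i).
\]
Subtract the same identity for $Y$. Estimate the first sums by (\ref{B}), and the difference of the second sums termwise by the Cauchy--Schwarz inequality. The result is
\[
E|D^{(2)}(m,n)|\leq C\big(Nr^{-1/2}+r+rN^{1-3\delta}\big)\leq CN^{1-\delta}.
\]

\subsection{All orders in the variational norm}\label{subsec4.3}

Let $N\geq1$ be a power of $2$ and set
\[
\lambda=\frac{p-2}9,\qquad\gamma=\frac{(1-\lambda)p}2,\qquad\kappa=\delta\lambda,\qquad A=N^{\lambda p/2}=N^{p/2-\gamma}.
\]
Note that $\gamma>1$ and $\kappa=(p-2)/3402>\ve$. Define
\[
Z_k=|Y^{(k)}|+N^\kappa|D^{(k)}|,\qquad u=\max_{1\leq k\leq\nu}Z_k^{1/k}.
\]
Substituting $X=Y+D$ in (\ref{chen}) expresses $D^{(k)}(s,t)$ as a sum of products of the types $D\otimes Y$, $Y\otimes D$ and $D\otimes D$. As $N^\kappa\leq N^{2\kappa}$, the functions $Z_k$ satisfy (\ref{sub}). Hence $u$ is subadditive. By (\ref{Cloc}),
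\begin{equation}\label{unit}
E\|Z_k\|_{p/k,I}^{p/k}\leq CN^{\kappa p}\leq CA\quad\mbox{for }I\in\cD_1,\ 1\leq k\leq\nu.
\end{equation}

We claim that for $1\leq k\leq\nu$ and $h=1,2,4,\dots,N$,
\begin{equation}\label{ind}
a_k(h):=\max_{I\in\cD_h}EZ_k(I)^{p/k}\leq CAh^\gamma .
\end{equation}
Let $k\leq2$. Since $\lambda<1/9$, we have $\lambda+(1-\lambda)k/4\leq k/3\leq k/p$. So H\"older's inequality, (\ref{L1}) and (\ref{A}) give
\[
\|D^{(k)}(I)\|_{p/k}\leq\|D^{(k)}(I)\|_1^{\lambda}\,\|D^{(k)}(I)\|_{4/k}^{1-\lambda}\leq CN^{-\kappa}(Ah^\gamma)^{k/p}.
\]
Together with $E|Y^{(k)}(I)|^{p/k}\leq Ch^{p/2}\leq CAh^\gamma$ this is (\ref{ind}).

For $k\geq3$ we use induction. Now $p/k<1$, so the function $x^{p/k}$ is subadditive. Apply (\ref{sub}) at the midpoint of an interval from $\cD_{2h}$, and then H\"older's inequality:
\[
a_k(2h)\leq2a_k(h)+\sum_{i=1}^{k-1}a_i(h)^{i/k}a_{k-i}(h)^{(k-i)/k}\leq2a_k(h)+CAh^\gamma .
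\]
Divide by $2h$ and iterate. Since $\gamma>1$, we get $a_k(h)/h\leq a_k(1)+CAh^{\gamma-1}$. By (\ref{unit}), $a_k(1)\leq CA$, and (\ref{ind}) follows.

As $u^p\leq\sum_{k=1}^\nu Z_k^{p/k}$, the first bound of Lemma \ref{lem3} with (\ref{unit}) and (\ref{ind}) yields
\[
\big(E\|u\|_{p,[0,N]}^p\big)^{1/p}\leq C\sum_{h}\Big(\frac NhAh^\gamma\Big)^{1/p}=CN^{1/2}\sum_{h}\Big(\frac hN\Big)^{(\gamma-1)/p}\leq CN^{1/2},
\]
where $h$ runs over $1,2,4,\dots,N$. But $|D^{(\nu)}|\leq N^{-\kappa}u^\nu$, and therefore
\[
E\big(N^{\ve-\nu/2}\|D^{(\nu)}\|_{p/\nu,[0,N]}\big)^{p/\nu}\leq CN^{-(\kappa-\ve)p/\nu}.
\]
The right hand side is summable over $N=2^n$. Hence the variables under the expectation tend to zero a.s.\ along these $N$. Since $\|D^{(\nu)}\|_{p/\nu,[0,N]}$ is nondecreasing in $N$, this proves Proposition \ref{prop2} and Theorem \ref{thm1}. \qed

\section{Continuous time case}\label{sec5}
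\subsection{Straightforward setup}\label{subsec5.1}

For $s\in[n,n+1]$ and $l\geq1$, the vector $\xi(s)$ lies within $\beta(K,l-1)$ in $L^K$ of an $\cF_{n-l,n+l}$-measurable vector. By the Minkowski and H\"older inequalities, the approximation coefficient of $\eta$ is at most $2\beta(K,l-1)$, and $\beta_\zeta(l)\leq C\beta(K,l-1)$. Thus $X=\Sigma$ is a continuous multiplicative family with the following properties.
\begin{itemize}
\item[(i)] $X^{(1)}(n,n+1)=\eta(n)$ is centered, stationary and satisfies (\ref{hyp}).
\item[(ii)] $X^{(2)}(n,n+1)=\zeta(n)$ is stationary and satisfies (\ref{zeta}).
\item[(iii)] $|X^{(k)}(I)|\leq\mu(I)^k$ for a nonatomic random measure $\mu$ such that $\|\mu([n,n+1])\|_K\leq C$. Here $\mu(I)=\int_I|\xi(s)|ds$.
\end{itemize}

These properties imply the assumptions of Proposition \ref{prop2}, with the matrices (\ref{matr2}). Indeed, (iii) gives (\ref{Cloc}) and $\zeta(0)\in L^{K/2}$. Proposition \ref{prop1} applied to $\eta$ gives (\ref{D}). Replacing $\zeta(m),\zeta(n)$ by their conditional expectations from (\ref{zeta}) and using (\ref{mix}), we bound the covariances of their entries by $C(\beta_\zeta(l)+\theta(l))$ with $l=[|n-m|/3]$. This is summable, so $\|\sum_{m\leq k<n}(\zeta(k)-E\zeta(0))\|_2\leq C(n-m)^{1/2}$. Finally, by (\ref{chen}),
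\[
X^{(2)}(m,n)=\sum_{m\leq k<k'<n}\eta(k)\otimes\eta(k')+\sum_{m\leq k<n}\zeta(k),
\]
so (\ref{A}) and (\ref{B}) follow from Lemma \ref{lem2} for $\eta$. This proves Theorem \ref{thm2}. \qed

\subsection{Suspension setup}\label{subsec5.2}

Let $\phi(n)=\bar\tau^{-1}\sum_{0\leq k<n}\tau\circ\vt^k$, extend $\phi$ linearly between integers and let $\psi=\phi^{-1}$. Both functions are $\hat L^2$-Lipschitz. The family $X(I)=\Sigma(\phi(I))$ has the properties (i)--(iii), with $\mu(I)=\int_{\bar\tau\phi(I)}|\xi(s)|ds$. So Proposition \ref{prop2} applies to it. We have
\[
\Sigma^{(\nu)}(I)-Y^{(\nu)}(I)=(X^{(\nu)}-Y^{(\nu)})(\psi(I))+R(I),\qquad R(I)=Y^{(\nu)}(\psi(I))-Y^{(\nu)}(I).
\]
Variations do not depend on the parametrization and $\psi(N)\leq\hat L^2N$, so only $R$ remains to be estimated. Below, $C_\omega$ denotes a.s.\ finite random constants.

Lemma \ref{lem2} for $\tau\circ\vt^n-\bar\tau$ gives $P\{|\phi(n)-n|>n^{4/5}\}\leq Cn^{-6/5}$. By the Borel--Cantelli lemma and the Lipschitz bounds, $|\psi(t)-t|\leq C_\omega N^{4/5}$ for $t\leq N$, $N\geq1$.

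Next, let $\sigma>0$ be small, $\alpha=\frac12-\sigma>\frac1p$ and $u=\max_{1\leq k\leq\nu}|Y^{(k)}|^{1/k}$. Then
\begin{equation}\label{hol}
u(I)\leq C_\omega N^{1/2+\sigma}(|I|/N)^\alpha\quad\mbox{for all }N\geq1,\ I\subset[0,N].
\end{equation}
Indeed, by (\ref{scal}) the $q$-th moment of $u(I)N^{-1/2-\sigma}(|I|/N)^{-\alpha}$ is at most $C_qN^{-\sigma q}(|I|/N)^{\sigma q}$. When $\sigma q>1$ this is summable over all $N=2^n$ and all dyadic $I\subset[0,N]$, which gives (\ref{hol}) for such $N$ and $I$. The decomposition from Lemma \ref{lem3} and continuity extend it to all $N$ and $I$.

Let $I\subset[0,N]$. Both $I$ and $\psi(I)$ differ from their common convex hull by end pieces of length at most $C_\omega N^{4/5}$. We can bound the two terms of $R(I)$ separately by (\ref{hol}), or compare each of them with the value on the hull by (\ref{chen}) and (\ref{hol}). This gives
\begin{align*}
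|R(I)|&\leq C_\omega N^{\nu/2+\nu\sigma}\min\big((|I|/N)^{\nu\alpha},N^{-\alpha/5}\big)\\
&\leq C_\omega N^{\nu/2+\nu\sigma-(\alpha-1/p)/5}(|I|/N)^{\nu/p},
\end{align*}
where we used $\min(x,y)\leq x^{1/(p\alpha)}y^{1-1/(p\alpha)}$. As $\sigma\to0$, the exponent $\nu\sigma-(\alpha-1/p)/5$ tends to $-\frac{p-2}{10p}<-\ve$. So for small $\sigma$ we obtain $\|R\|_{p/\nu,[0,N]}\leq C_\omega N^{\nu/2-\ve}$, which proves Theorem \ref{thm3}. \qed

\end{document}
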